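\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\backslash}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Bohr-Sommerfeld tori and non-vanishing of relative Poincar\'e series of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foth attached relative Poincar\'e series $\Theta_{\g_0,l,k}$ to a hyperbolic element $\g_0$ of a cocompact lattice in $SU(2,1)$. Her theorem says that, for a given index $l$, they are non-zero for large $k$. We prove non-vanishing uniformly for $l\le ck^{4/3}$, as a case of a theorem on loxodromic elements of arbitrary discrete subgroups of $SU(n,1)$.

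If the quotient is compact with finite Albanese map, we reach the whole range after a generic twist of the quantizing line bundle: all but finitely many of the series are non-zero, and all of them are if the closed geodesic is simple. We also construct a torsion-free cocompact lattice and a primitive hyperbolic element for which the untwisted series vanishes for each $k\le7$ and suitable $l$.
\end{abstract}

\section{Introduction}

\subsection{General definitions}

Let $n\ge2$ and give $\C^{n+1}$ a Hermitian product $\la\cdot,\cdot\ra$ of signature $(n,1)$. The projectivization of the cone $\Omega=\{\la z,z\ra<0\}$ is the ball $B$. Let $\G\subset SU(n,1)$ be a discrete subgroup and $\chi$ a unitary character of $\G$. An {\bf automorphic form} of weight $w\in\Z$ and character $\chi$ is a holomorphic function $f$ on $\Omega$, homogeneous of degree $-w$, with $f(\g z)=\chi(\g)f(z)$ for $\g\in\G$. For $w=(n+1)k$ and $\chi=1$, restriction to an affine chart gives the usual law $f(\g z)(\det J(\g,z))^k=f(z)$.

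If $q$ obeys the automorphy law only for a subgroup $\G_0$, one forms the {\bf relative Poincar\'e series}
\begin{equation}\label{series}
\Theta(z)=\sum_{\g\in\G_0\sm\G}\overline{\chi(\g)}\,q(\g z).
\end{equation}
The basic difficulty is that the terms may cancel completely.

\subsection{Automorphic forms and quantization}

Suppose that $M=\G\sm B$ is a compact manifold. Forms of weight $(n+1)k$ are sections of the $k$-th power of the canonical bundle, twisted by the flat bundle of $\chi$. A quantizing line bundle is specified only by its curvature, so every $\chi$ gives a quantization of the same symplectic manifold.

Borthwick, Paul and Uribe \cite{BPU} associated holomorphic sections to Bohr-Sommerfeld Lagrangian submanifolds and found the asymptotics of their norms as $k\to\infty$. They deduced that the series of a closed geodesic on a compact Riemann surface is non-zero for large $k$.

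\subsection{Comments on earlier work and on the present paper}

Let $\G\subset SU(2,1)$ be cocompact and torsion-free. Let $\g_0\in\G$ be primitive and hyperbolic, with positive eigenvector $v$ and null eigenvectors $X,Y$. Foth \cite{F}, extending a construction of \cite{FK}, considered the series $\Theta_{\g_0,l,k}$ given by (\ref{series}) with $\chi=1$, $\G_0=\la\g_0\ra$ and
\begin{equation}\label{foth}
q(z)=\frac{\la z,v\ra^{2l}}{(\la z,X\ra\la z,Y\ra)^{3k+l}},\qquad k,l\ge1 .
\end{equation}
She identified it with the section associated to a Bohr-Sommerfeld torus, and concluded from \cite{BPU} that it is non-zero for large $k$; see also \cite{F2}. Ioos, Lu, Ma and Marinescu \cite[Theorem 6.6]{ILMM} extended this to quotients of finite volume, using \cite{I}. The series of the closed geodesic itself is treated in dimension $n$, for elements with real eigenvalues, in \cite{Ba,ILMM}. Integral criteria for non-vanishing on bounded symmetric domains can be found in \cite{Z}.

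The torus depends on $l/k$. Its area tends to infinity with $l/k$, and we know of no earlier result in that regime. One would like to know whether $\Theta_{\g_0,l,k}\ne0$ for {\it all} $k$ and $l$. We prove the following.

\smallskip\noindent
1) $\Theta_{\g_0,l,k}\ne0$ whenever $k\ge k_0$ and $l\le ck^{4/3}$, where $k_0$ and $c>0$ depend only on $\G$ and $\g_0$. Theorem \ref{A} gives a range of this kind, and an asymptotic formula for the norm, for every $n\ge2$, every discrete group, every loxodromic element and every character.

\smallskip\noindent
2) Suppose that the Albanese map of $M$ is finite. Take almost any $\chi$ in the identity component of the group of characters trivial on $\g_0$. Then the twisted series is non-zero for all but finitely many pairs $(k,l)$, and for {\it every} pair if the closed geodesic is simple. Theorem \ref{B} proves this for loxodromic elements in every dimension $n\ge2$.

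\smallskip\noindent
3) For $\chi=1$ the answer to the question is no. In the example of Theorem \ref{Cex}, $\Theta_{\g_0,l,k}=0$ whenever $3k+l\in\{4,8,10,16,22\}$.

\smallskip
We do not decide whether the untwisted series is non-zero for all $l$ once $k\ge k_0$, and we do not claim that the exponent $4/3$ is optimal.

For 1) we show that the identity coset dominates one Fourier coefficient of the series. This is the plan that Rankin \cite{R} and Lehner \cite{Le} followed for classical Poincar\'e series. The new ingredient is a bound for the self-overlaps of the torus which is uniform in the torus. For 2) we pass to an infinite abelian cover, which is Stein, and study the holomorphic hull of the closed geodesic.

\section{Preliminaries}

\subsection{Complex hyperbolic space}

We represent points of $B$ by vectors with $\la z,z\ra=-1$, and evaluate absolute values of homogeneous functions on such vectors. The distance is given by $\cosh d(z,z')=|\la z,z'\ra|$. A ball of radius $r$ has volume $O(e^{2nr})$.

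Fix a loxodromic element $\g_0\in\G$. Choose orthonormal positive eigenvectors $v_1,\dots,v_{n-1}$, and null eigenvectors $X,Y$ with $\la X,Y\ra=-2$. In the coordinates $u_j=\la z,v_j\ra$, $x=\la z,X\ra$, $y=\la z,Y\ra$,
$$\la z,z\ra=|u|^2-\re(x\bar y).$$
The complex geodesic $\Sigma=\{u=0\}$ is the half-plane $\re\zeta>0$, where $\zeta=x/y$. The axis of $\g_0$ is the ray $\zeta>0$ in $\Sigma$. It contains the point $o=(0,1,1)$.

The constants implied by $O$, $\ll$ and $\asymp$ depend only on $\G$, $\g_0$ and these coordinates.

\subsection{Coordinates around the axis}

Every point of $B$ has a representative
\begin{equation}\label{polar}
u_j=\omega_je^{i\theta_j}\sinh r,\qquad
x=\frac{e^{\tau+i\phi/2}\cosh r}{\sqrt{\cos\phi}},\qquad
y=\frac{e^{-\tau-i\phi/2}\cosh r}{\sqrt{\cos\phi}},
\end{equation}
with $r\ge0$, $\omega_j\ge0$, $|\omega|=1$ and $|\phi|<\pi/2$. Varying $r$ alone gives a geodesic normal to $\Sigma$, and $r$ is the distance to $\Sigma$. For two points with the same $r$,
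\begin{equation}\label{dist}
-\la z,z'\ra=\cosh^2r\,\frac{\cosh\big(\tau-\tau'+\frac i2(\phi+\phi')\big)}{\sqrt{\cos\phi\cos\phi'}}
-\sinh^2r\sum_j\omega_j\omega_j'e^{i(\theta_j-\theta'_j)}.
\end{equation}
Translations in $(\theta,\tau)$ form a group $H$ of isometries. It contains $\g_0$, which we may suppose increases $\tau$ by $\ell>0$. So $\mathcal F=\{0\le\tau<\ell\}$ is a fundamental domain for $\la\g_0\ra$.

\section{Construction of the relative Poincar\'e series}

Let $\G_0$ be the stabilizer of the axis in $\G$. For an integer $w>2n$, a multi-index $m\in\Z_{\ge0}^{n-1}$ and $s\in\R$, put
$$N=\frac{w+|m|}2,\qquad q=u^my^{-2N}\zeta^{-N+is}.$$
Call $(w,m,s)$ {\it admissible} for $\chi$ if $q\circ\g=\chi(\g)q$ for all $\g\in\G_0$. In that case define $\Theta=\Theta^\chi_{w,m,s}$ by (\ref{series}). By the Appendix, it is a bounded and integrable automorphic form.

If $\G$ is torsion-free, we take $\g_0$ primitive, so that $\G_0=\la\g_0\ra$. For any $w,m,\chi$ the admissible $s$ then form a coset of $\frac\pi\ell\Z$. The function (\ref{foth}) corresponds to $n=2$ and $(w,m,s)=(6k,2l,0)$, which is admissible whenever $\chi(\g_0)=1$.

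\begin{remark}
Let $n=2$, let $\g_0$ be hyperbolic, and allow $\G_0$ to be larger than $\la\g_0\ra$. Every element of $\G_0$ multiplies (\ref{foth}) by a constant. So the sum over $\la\g_0\ra\sm\G$ is $[\G_0:\la\g_0\ra]\Theta$ in the admissible case, and is trivially zero otherwise.
\end{remark}

Write $f_m(x,y)$ for the coefficient of $u^m$ in the Taylor expansion of $f$. If $f$ has weight $w$ and transforms by $\chi$ under $\g_0$, put
$$\lambda(f)=\frac1\ell\int_0^\ell\frac{f_m}{q_m}(e^\tau,e^{-\tau})\,d\tau .$$
We write $(\cdot,\cdot)$ for the $L^2$ product on $\G\sm B$, and $\|q\|$ for the $L^2$ norm on $\G_0\sm B$.

\begin{prop}\label{period}
On any $H$-orbit where $q\neq0$, the mean of $f/q$ over all $\theta$ and over $0\le\tau\le\ell$ equals $\lambda(f)$. If $f$ is a bounded automorphic form, then $(f,\Theta)=\|q\|^2\lambda(f)$.
\end{prop}

\begin{proof}
The mean over $\theta$ is $f_m/q_m$. This is a holomorphic function of $\zeta$, invariant under $\zeta\mapsto e^{2\ell}\zeta$. Its mean over $\tau$ is holomorphic and invariant under all dilations, hence constant. Unfolding gives $(f,\Theta)=\int_{\G_0\sm B}(f/q)|q|^2$. Since $|q|$ is $H$-invariant, the second claim follows from the first.
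\end{proof}

\section{Bohr-Sommerfeld tori}

Put $b_0=\cosh^{-2}r$ and $b_j=\omega_j^2\tanh^2r$ for $1\le j<n$. Put also $\beta_0=w/2N$ and $\beta_j=m_j/2N$. Both $b$ and $\beta$ are probability vectors, and
\begin{equation}\label{absq}
|q|=\Big(\prod_{j=0}^{n-1}b_j^{\beta_j}\Big)^N\big(e^{-s\phi/N}\cos\phi\big)^N .
\end{equation}
Thus $|q|$ is maximal exactly on the $H$-orbit $\tilde T$ where $b=\beta$ and $\phi=\phi_*$, with $\tan\phi_*=-s/N$. On $\tilde T$ we have $r=\rho$ and $\omega=\omega_*$, where
$$\cosh^2\rho=t:=1+|m|/w .$$
The covariant derivative of $q$ vanishes along $\tilde T$, so $\la\g_0\ra\sm\tilde T$ is a Bohr-Sommerfeld isotropic torus. For (\ref{foth}) it is the torus $\tanh^2r=l/(3k+l)$, $\phi=0$ of \cite{F}.

\begin{Th}\label{A}
Let $\G\subset SU(n,1)$ be discrete and $\g_0\in\G$ loxodromic. If $\G$ is cocompact, let $\kappa=1+\nu/2$, where $\nu\le n-1$ is the number of non-zero entries of $m$. Otherwise let $\kappa=n$. There is $\alpha=\alpha(n)>0$ such that, for every $\chi$ and every admissible triple with $w\ge8n$, $t\le w$ and $|s|\le N$,
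$$\|\Theta\|^2=\|q\|^2\big(1+O(t^\kappa w^{-1/2}+w^{-\alpha})\big).$$
In particular there are $w_0$ and $c>0$, independent of $\chi$, such that $\Theta\ne0$ for all admissible triples with
$$w\ge w_0,\qquad |m|\le c\,w^{1+\frac1{2\kappa}},\qquad |s|\le N .$$
\end{Th}

For (\ref{foth}) the range is $l\le ck^{4/3}$ if $\G$ is cocompact, and $l\le ck^{5/4}$ in general.

In the rest of this section $|s|\le N$, so that $|\phi_*|\le\pi/4$. Put $Q=|q|/\max|q|$.

\begin{lem}\label{decay}
For an absolute constant $C_0$ we have $Q\le(C_0t/|xy|)^{w/2}$, and
$$\log Q\le-N\Big(\sum_{j=0}^{n-1}(\sqrt{b_j}-\sqrt{\beta_j})^2+\tfrac12(\phi-\phi_*)^2\Big).$$
\end{lem}

\begin{proof}
The second bound follows from (\ref{absq}), from $\log a\le2(\sqrt a-1)$, and from $(\log\cos\phi)''\le-1$.

For the first, $\log a\le a-1$ gives $\sum m_j\log(b_j/\beta_j)\le2N-|m|=w$, the sum being over $m_j>0$. So the first factor of (\ref{absq}), divided by its maximum, is at most $(etb_0)^{w/2}$. The second factor, divided by its maximum, is at most $\min(1,C\cos\phi)^N\le(C\cos\phi)^{w/2}$. Finally $b_0\cos\phi=1/|xy|$.
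\end{proof}

For $0<\e\le1/10$ let $U_\e=\{p\in\mathcal F:Q(p)\ge e^{-w\e^2}\}$. By the lemma, on $U_\e$ we have
\begin{equation}\label{tube}
|\sqrt{b_j}-\sqrt{\beta_j}|\le2\e t^{-1/2},\qquad|\phi-\phi_*|\le2\e t^{-1/2}.
\end{equation}
Hence $|\phi|<1$ and $\cosh^2r=t(1+O(\e))$ there, with $\cosh^2r\ge\frac23t$. If $t\ge4$, then also $|\omega-\omega_*|\ll t^{-1/2}$.

Let $T$ and $T^+$ be the parts of $\tilde T$ where $0\le\tau\le\ell$ and $-1\le\tau\le\ell+1$ respectively. Let $\mu$ be the measure $d\theta\,d\tau$, normalized by $\mu(T)=1$. Define
$$Z_\g=\{p\in T:\g p\in U_\e\}.$$

\begin{prop}\label{overlap}
$\displaystyle\sum_{\g\in\G,\ \g\notin\G_0}\mu(Z_\g)\ll\e t^\kappa+\e^{2\alpha}$.
\end{prop}

We first treat one element at a time. Write $\hat z=z/\cosh r$, with $z$ as in (\ref{polar}).

\begin{lem}\label{near}
For each $\g\in\G$ outside $\G_0$ there is $C_\g$ such that $\mu(Z_\g)\le C_\g\e^{2\alpha}$ for all $w,m,s,\e$.
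\end{lem}

\begin{proof}
On $\tilde T$ the vector $\hat z(\theta,\tau)$ depends continuously on $(\beta,\phi_*)$. This remains so on the compact set where $\beta$ is any probability vector and $|\phi_*|\le\pi/4$; we allow $\beta_0=0$. Consider the Hermitian forms
$$P_j=|u_j|^2-\beta_j\re(x\bar y)\quad(1\le j<n),\qquad P_n=\im(e^{-i\phi_*}x\bar y),$$
and put $W(\theta,\tau)=\sum_jP_j(\g\hat z(\theta,\tau))^2$. By (\ref{tube}), $W\le C'_\g\e^2$ on $Z_\g$.

The function $W$ is a Laurent polynomial of bounded degree in $e^{i\theta_j}$ and $e^\tau$. We shall show that it is non-zero for every $(\beta,\phi_*)$. By compactness its largest coefficient is then bounded below. The Remez inequality, applied in one variable after another, then gives the lemma with $\alpha$ depending only on $n$.

Suppose that $W\equiv0$. The vectors $\hat z(\theta,\tau)$ span the space $V$ defined by $u_j=0$ for all $j\ge1$ with $\beta_j=0$. For these $j$ we have $P_j=|u_j|^2$, so $\g V=V$. Consider the products of a coordinate on $V$ with a conjugate coordinate. Apart from $|u_j|^2$, $x\bar y$ and $y\bar x$, they transform by distinct non-trivial characters of $H$. Since $P_n\circ\g$ vanishes on the orbit, its restriction to $V$ is a combination of $|u_j|^2$, $x\bar y$ and $y\bar x$.

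Write $P_n(z)=\la Az,z\ra$. The operator $A$ kills the $v_j$ and has distinct non-real eigenvalues on $X$ and $Y$. We have just shown that $\g^{-1}A\g|_V$ is diagonal in the same basis, with real eigenvalues on the $v_j$. Hence $\g$ permutes the lines of $X$ and $Y$. This means $\g\in\G_0$, a contradiction.
\end{proof}

Now put $D=d(o,\g o)$ and $S=e^D$. Points of $T$ and of $U_\e$ are at distance $\rho+O(1)$ from $o$. So $Z_\g\ne\emptyset$ implies
\begin{equation}\label{St}
D\le2\rho+O(1),\qquad S\ll t .
\end{equation}
A {\it leaf} of $\tilde T$ is an orbit of the group $(\theta_j,\tau)\mapsto(\theta_j+\vartheta,\tau+\tau')$. We measure area on a leaf by $d\vartheta\,d\tau$.

\begin{lem}\label{far}
There is $D_0$ such that, if $D\ge D_0$, then $Z_\g$ meets every leaf in a set of area $O(\e S^{-3/2})$.
\end{lem}

\begin{proof}
Use the Euclidean norm $\|z\|^2=\la z,z\ra+2|\la z,o\ra|^2$. The Cartan decomposition gives null vectors $\xi,\eta$ of Euclidean length one such that
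$$\g z=S\la z,\xi\ra\eta+Lz,\qquad\|L\|\le1,\qquad\|L\xi\|=S^{-1}.$$
Let $\xi'$ be the null vector of length one with $\la\xi',\xi\ra=1$. Write $\hat z=a\xi+a'\xi'+z^\perp$, with $z^\perp$ orthogonal to $\xi$ and $\xi'$. At a point of $Z_\g$ we have $\|\g\hat z\|\ll1$, so $a'=\la\hat z,\xi\ra\ll S^{-1}$. Since $\hat z$ is negative, $\|z^\perp\|^2\le2|aa'|\ll S^{-1}$. Thus, for large $S$,
\begin{equation}\label{close}
\hat z=a\xi+O(S^{-1/2}),\qquad|a|\asymp1,\qquad L\hat z=O(S^{-1/2}).
\end{equation}
Moreover any two points of $Z_\g$ satisfy $\la\hat z,\hat z_0\ra\ll S^{-1}$.

Fix $p_0\in Z_\g$, with vector $\hat z_0$ and coefficient $a=a_0$. Centre the coordinates $(\vartheta,\tau)$ of its leaf at $p_0$. By (\ref{dist}),
$$-\la\hat z,\hat z_0\ra=\cosh\tau+i\sinh\tau\tan\phi_*-(1-t^{-1})e^{i\vartheta}.$$
Introduce the coordinates $\sigma=(\sigma_1,\sigma_2)$ by
\begin{equation}\label{sigma}
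\tau=S^{-1/2}\sigma_1,\qquad\vartheta=\tau\tan\phi_*+S^{-1}\sigma_2 .
\end{equation}
Taking real and imaginary parts above and using (\ref{St}), we see that the part of $Z_\g$ on the leaf lies in a fixed square in the $\sigma$-plane. We must show that its $\sigma$-area is $O(\e)$.

Multiply $\hat z$ by $e^{-i\tau\tan\phi_*}$. It becomes $e^{i\sigma_2/S}\mathbf u+\mathbf c(\tau)$, where $\mathbf u$ is the $u$-component of $\hat z_0$ and $\mathbf c(\tau)$ lies in the span of $X,Y$. We have $\la\mathbf u,\hat z_0\ra=1-t^{-1}$ and
$$\la\mathbf c(\tau),\hat z_0\ra=-e^{-i\tau\tan\phi_*}(\cosh\tau+i\sinh\tau\tan\phi_*)=-1-\tfrac12\tau^2\sec^2\phi_*+O(\tau^3).$$
In the following formulas the errors are in the $C^2$ norm on any bounded set of $\sigma$. By Taylor's formula,
$$\hat z=\hat z_0+S^{-1/2}\sigma_1\mathbf c'(0)+S^{-1}\big(\tfrac12\sigma_1^2\mathbf c''(0)+i\sigma_2\mathbf u\big)+O(S^{-3/2}).$$
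Pair this with $a_0\xi=\hat z_0+O(S^{-1/2})$, and use $\la\mathbf c'(0),\hat z_0\ra=0$. We obtain
$$S\la\hat z,a_0\xi\ra=\Psi+O(S^{-1/2}),\qquad\Psi=A_0+A_1\sigma_1-\tfrac12\sigma_1^2\sec^2\phi_*+i\sigma_2,$$
with bounded complex constants $A_0,A_1$. Also $L\hat z=O(S^{-1/2})$, by (\ref{close}) at $p_0$. Therefore
$$F(\sigma):=|u(\g\hat z)|^2=A_2|\Psi|^2+O(S^{-1/2}),\qquad0\le A_2\ll1 .$$
On $Z_\g$ we have $F=t^{-1}\sinh^2r(\g p)$. So there $F=1-t^{-1}+O(\e)$, and $F\ge\frac12$ if $S$ is large.

If the lemma were false, there would be a sequence of such data with $S\to\infty$ and with the $\sigma$-area divided by $\e$ tending to infinity. Pass to a subsequence along which $A_0,A_1,A_2,\phi_*$ converge. The limit of $A_2$ is positive because $F(0)\ge\frac12$. After an affine change of $\sigma$, the limit of $\Psi$ is $-(\sigma_1^2+A_3)+i\sigma_2$ with $A_3$ real.

If $A_3<0$, this map to $\C$ has a non-degenerate zero, which persists under perturbation. A negative vector would then be orthogonal to the null vector $\xi$, which is impossible. So $A_3\ge0$. The limit $A_2((\sigma_1^2+A_3)^2+\sigma_2^2)$ of $F$ now has a single critical point, which is either a zero or a non-degenerate minimum.

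We can therefore cover the square by finitely many closed discs, on each of which one of the following holds uniformly far out in the sequence:
\begin{itemize}
\item $F<\frac12$;
\item some directional derivative of $F$ is bounded below by a positive constant;
\item the Hessian of $F$ is bounded below by a positive constant.
\end{itemize}
Discs of the first kind miss $Z_\g$. On the others, the set where $F$ lies in an interval of length $O(\e)$ has area $O(\e)$. For the third kind, take polar coordinates $(\varrho,\varphi)$ at the minimum point of $F$ on the disc. Then $\partial_\varrho F\gg\varrho$, so $\varrho\,d\varrho\ll dF$ on each ray. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{overlap}]
Lemma \ref{near} handles the finitely many $\g$ with $D<D_0$. Let $D\ge D_0$ and $Z_\g\neq\emptyset$. Enlarging $D_0$, we may assume by (\ref{St}) that $t\ge4$. Put $j=\lfloor D/2\rfloor$. For a point $p$, let $p(j)$ be the point obtained by replacing its coordinate $r$ with $j$. Let $T(j)=\{p(j):p\in T\}$.

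Take $p_0\in Z_\g$ and put $p'=\g p_0$. The points $p_0(0)$ and $p'(0)$ are at bounded distance from $o$. So the triangle with vertices $p'$, $p'(0)$, $\g(p_0(0))$ has two sides of length $\rho+O(1)$ and one of length $D+O(1)$. Triangles in $B$ are uniformly thin, and hence $d(\g(p_0(j)),p'(j))\ll1$.

At $p'$ we have $|\phi-\phi_*|+|\omega-\omega_*|\ll t^{-1/2}\ll e^{-j}$. By (\ref{dist}), $p'(j)$ is therefore at bounded distance from $T(j)$. By (\ref{dist}) again, $d(p(j),p_0(j))\ll1$ for all $p$ in the box $|\sigma_1|,|\sigma_2|\le1$ of (\ref{sigma}). This box lies in $T^+$ and has area $4S^{-3/2}$. Comparing with Lemma \ref{far} on each leaf and integrating over the leaves, we get
$$\mu(Z_\g)\ll\e\,\mu\{p\in T^+:d(\g(p(j)),T(j))\le C\}$$
for a constant $C$. So the elements with a given value of $j$ contribute
$$\ll\e\,\sup_{p\in B}\#\{\g\in\G:d(\g p,T(j))\le C\}.$$

For the $\g$ counted here, $\g^{-1}o$ is within $j+O(1)$ of $p$. Hence their number is $O(e^{2nj})$.

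If $\G$ is cocompact we can do better. The set $T(j)$ is parametrized by $\tau$ and $\nu$ angles. Cut the parameter domain into $O(e^{(\nu+1)j})$ cubes of side $e^{-j}$. Cut each cube into $O(e^j)$ slices on which $\tau\tan\phi_*-\sum_i\omega_{*i}^2\theta_i$ varies by at most $e^{-2j}$. By (\ref{dist}) each slice has bounded diameter in $B$. By cocompactness it accounts for $O(1)$ elements $\g$, uniformly in $p$.

In both cases the number is $O(e^{2\kappa j})$. Summing over $j\le\rho+O(1)$ gives $O(\e t^\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{period}, $\|\Theta\|^2=\|q\|^2\lambda(\Theta)$ and
$$|\lambda(\Theta)-1|\le\int_T\sum_{\G_0\g\ne\G_0}Q(\g p)\,d\mu(p).$$
For each $p$, every coset has a representative with $\g p\in\mathcal F$. For an integer $1\le h\le w/100$, apply Proposition \ref{overlap} with $\e^2=h/w$ to the terms with $e^{-h}<Q\le e^{1-h}$. Together these terms contribute
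$$\ll\sum_{h\ge1}e^{-h}\big(t^\kappa(h/w)^{1/2}+(h/w)^\alpha\big)\ll t^\kappa w^{-1/2}+w^{-\alpha}.$$
The remaining terms satisfy $Q\ll e^{-w/200}Q^{1/2}$. By Lemma \ref{decay}, $Q^{1/2}\le\min(1,C_0t/|xy|)^{2n}$. So Lemma \ref{conv} bounds their sum by $O(t^ne^{-w/200})$, which is $O(w^{-\alpha})$ because $t\le w$.
\end{proof}

\section{All weights and indices for a generic quantizing line bundle}

In this section $\G$ is torsion-free and cocompact, and $\G_0=\la\g_0\ra$. Let $\mathbb T$ be the identity component of the group of unitary characters of $\G$ trivial on $\g_0$. All characters in a coset of $\mathbb T$ have the same admissible triples.

\begin{Th}\label{B}
Suppose that the Albanese map of $M=\G\sm B$ is finite. There is $N_0=N_0(\G,\g_0)$ with the following property. Let $\chi_0$ be any unitary character. For all $\chi\in\chi_0\mathbb T$ outside a countable union of proper real-analytic subsets,
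$$\Theta^\chi_{w,m,s}\ne0\qquad\text{for every admissible triple with }w>2n,$$
except possibly the finitely many with $s=0$ and $N\le N_0$. If the closed geodesic of $\g_0$ is simple, there are no exceptions.
\end{Th}

\begin{remark}
Every cocompact arithmetic lattice of the simplest type has a subgroup of finite index whose Albanese map is an immersion, hence finite. This follows from work of Kazhdan and Eyssidieux; see \cite{LP} for an account. Finiteness passes to further finite covers.

For $n=2$ this covers, up to finite index, all arithmetic lattices to which the theorem of \cite{F} applies. Indeed, a hyperbolic element has the eigenvalue $1$, so none of its non-trivial powers lies in a division algebra.
\end{remark}

Write the Albanese torus as $\C^g/\Lambda$, and let $[\g_0]\in\Lambda$ be the class of $\g_0$. Put $\Lambda'=\Lambda\cap\R[\g_0]$, and let $\G'\subset\G$ be the preimage of $\Lambda'$. Then $\G/\G'\cong\Z^d$, and $\mathbb T$ is its dual.

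The manifold $M'=\G'\sm B$ has a finite proper holomorphic map to $\C^g/\Lambda'$, which is $\C^g$ or $\C^*\times\C^{g-1}$. Hence $M'$ is Stein. The composite map
$$A:M'\longrightarrow\C^g/\R[\g_0]\cong\R^d$$
is proper and pluriharmonic, and has bounded differential.

Fix an admissible triple. Let $\mathcal L\to M'$ be the line bundle of forms of weight $w$ and character $\chi_0$. Let $\Theta'$ be the series (\ref{series}) for $\G'$ and $\chi_0$.

\begin{lem}\label{analytic}
If $\Theta'\ne0$, then $\{\chi\in\chi_0\mathbb T:\Theta^\chi=0\}$ is contained in a proper real-analytic subset.
\end{lem}

\begin{proof}
Choose $z$ with $\Theta'(z)\ne0$. Then $\chi\mapsto\Theta^\chi(z)$ is a Fourier series on $\chi_0\mathbb T$ with constant term $\Theta'(z)$. The map $A$ is Lipschitz, and is bounded on the axis. So the image of $\g$ in $\Z^d$ has size $O_z(1+\log|xy|(\g z))$. By Lemma \ref{conv} the Fourier coefficients decay exponentially. The function is thus real-analytic and not identically zero.
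\end{proof}

There are countably many admissible triples, so it suffices to prove that $\Theta'\ne0$ for each non-exceptional one. The next lemma is a variant of H\"ormander's approximation argument \cite{H}.

\begin{lem}\label{runge}
The $L^2$ holomorphic sections of $\mathcal L$ are dense in $H^0(M',\mathcal L)$ for locally uniform convergence.
\end{lem}

\begin{proof}
The function $\psi=(1+|A|^2)^{1/2}$ is a plurisubharmonic exhaustion with bounded gradient. Let $\varpi$ be the K\"ahler form. As $w>n+1$, the curvature of $\mathcal L\otimes K_{M'}^{-1}$ is $2c\varpi$ for some $c>0$.

Fix a holomorphic section $f$, a number $a$, and a cutoff function $\kappa_0$ equal to $1$ for $\psi\le a+1$ and to $0$ for $\psi\ge a+2$. Given $j$ and a small $\delta>0$, choose a bounded, smooth, non-decreasing function $G$ with
$$G=0\ \text{ on }(-\infty,a],\qquad G\ge j\ \text{ on }[a+1,\infty),\qquad G''\ge-\delta .$$
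Then $i\partial\bar\partial\,G(\psi)\ge-c\varpi$ if $\delta$ is small, independently of $j$. The $L^2$ estimate on complete K\"ahler manifolds \cite{D} gives a solution of $\bar\partial h=f\bar\partial\kappa_0$ with $\int|h|^2e^{-G(\psi)}\le C_{f,a}e^{-j}$.

The section $\kappa_0f-h$ is holomorphic, and it is in $L^2$ because $G$ is bounded. As $j\to\infty$ it tends to $f$ in $L^2(\{\psi<a\})$, and so locally uniformly on $\{\psi<a\}$.
\end{proof}

Let $\G_\Sigma$ be the stabilizer of $\Sigma$ in $\G'$. Put $R=\G_\Sigma\sm\Sigma$, and let $\iota:R\to M'$ be the natural immersion. The Riemann surface $R$ is non-compact, since $M'$ is Stein. Distinct translates of $\Sigma$ meet in at most one point. So $\iota$ identifies only finitely many pairs of points of any compact set.

Let $\mathfrak c\subset R$ be the closed geodesic of $\g_0$, and let $C=\iota(\mathfrak c)$. Let $K$ be the union of $\mathfrak c$ and the relatively compact components of $R\setminus\mathfrak c$. The set $K$ is compact.

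\begin{lem}\label{hull}
The holomorphic hull $\hat C$ of $C$ in $M'$ is $\iota(K)$.
\end{lem}

\begin{proof}
The maximum principle gives $\iota(K)\subset\hat C$. For the converse, embed $M'$ properly in some $\C^J$, so that $\hat C$ is the polynomial hull. Stolzenberg's theorem \cite{St} says that, for a finite union $C$ of $C^1$ curves, $\hat C\setminus C$ is an analytic subset of $\C^J\setminus C$, empty or of pure dimension one. Let $V$ be an irreducible component of it.

We first use a peak function, as in Glicksberg's proof of Rad\'o's theorem \cite{G}. Let $p$ be a point of $\bar V$ farthest from the origin. There is an entire function $h$ with $h(p)=1$ and $|h|<1$ elsewhere on $\bar V$. By the maximum principle, $p\in C$. Identify a small ball $U\subset M'$ around $p$ with a ball in $B$. Then $C\cap\bar U$ lies in finitely many translates of $\Sigma$. Let $P$ be any polynomial on $B$ vanishing on them.

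For $a\in V$ close to $p$, the value $|h(a)|$ exceeds $|h|$ everywhere on $\bar V\cap\partial U$. Apply the maximum principle to $Ph^j$ on $V\cap U$ and let $j\to\infty$. This gives $P(a)=0$. So an open part of $V$ lies in a translate of $\Sigma$.

Hence $\iota^{-1}(V)$ contains an open subset of some component $\mathcal U$ of $R\setminus\mathfrak c$. The set $\mathcal U^*=\mathcal U\setminus\iota^{-1}(C)$ differs from $\mathcal U$ by a locally finite set, so it is connected. By the identity principle, $\iota(\mathcal U^*)\subset V$.

Suppose that $\mathcal U$ is not relatively compact. Then it contains infinitely many disjoint discs of a fixed small radius. Their images are totally geodesic discs in the compact set $\bar V$, so a subsequence converges to a totally geodesic disc. Take an interior point of the limit disc which is not on $C$. Since $\iota$ is injective off a countable set, $V$ has infinite area in every neighbourhood of this point. This is impossible for an analytic set.

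Thus $\mathcal U\subset K$. The map $\iota:\mathcal U^*\to M'\setminus C$ is then proper. Its image is an analytic curve contained in $V$, and therefore equals $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\Theta'=0$. An $L^2$ holomorphic section on $M'$ is bounded, because the injectivity radius is bounded below. So $\lambda$ kills all such sections, by Proposition \ref{period} for $\G'$. The functional $\lambda$ is continuous for uniform convergence near $C$. By Lemma \ref{runge} it kills $H^0(M',\mathcal L)$. By Lemma \ref{hull} and the Oka--Weil theorem \cite{H}, it kills every section holomorphic near $\iota(K)$.

\smallskip\noindent{\it Restriction to $R$.}
Let $\mathcal E\to R$ be the $|m|$-th symmetric power of the conormal bundle of $\iota$, tensored with $\iota^*\mathcal L$. Its sections $\sigma$ are homogeneous polynomials in $u$ of degree $|m|$, whose coefficients are functions of $x,y$. The formula
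$$\Phi(\sigma)=\frac{\sigma_m}{q_m}\,\frac{d\zeta}\zeta=\sigma_m\,x^{N-1-is}y^{N-1+is}(y\,dx-x\,dy)$$
defines a $\g_0$-invariant holomorphic $1$-form $\Phi$ on $\Sigma$ with values in $\mathcal E^*$.

Choose a relatively compact open set $K'\supset K$ with $\iota(\partial K')\cap\iota(K)=\emptyset$. Choose a Stein neighbourhood $W$ of the holomorphically convex set $\iota(K)$ which misses $\iota(\partial K')$. Then $\iota:K'\cap\iota^{-1}(W)\to W$ is proper. Let $\mathcal I$ be the ideal sheaf of its image.

Taking Taylor terms of degree $|m|$ defines a map of coherent sheaves $\mathcal I^{|m|}\mathcal L\to\iota_*\mathcal E$ on $W$. It is onto away from the finitely many multiple points, so its cokernel has finite length. Choose a holomorphic function $h\not\equiv0$ on $R$ which vanishes to sufficiently high order over these points. By Cartan's Theorem B, for every section $\sigma$ of $\mathcal E$ on $K'$, the product $h\sigma$ comes from a section $f$ of $\mathcal L$ on $W$. Therefore
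\begin{equation}\label{moment}
\int_{\mathfrak c}h\,\Phi(\sigma)=2\ell\,\lambda(f)=0 .
\end{equation}

\smallskip\noindent{\it A Cauchy integral.}
Since $R$ is non-compact, $\mathcal E$ is holomorphically trivial. There is also a Cauchy kernel $\mathcal C(a,b)$ on $R\times R$. It is a function of $a$ and a $1$-form in $b$, holomorphic off the diagonal, with polar part $db/(a-b)$. Put
$$\Xi(b)=\frac1{2\pi i\,h(b)}\int_{a\in\mathfrak c}\mathcal C(a,b)\,h(a)\,\Phi(a).$$
This is a meromorphic $\mathcal E^*$-valued form on $R\setminus\mathfrak c$. By (\ref{moment}) it vanishes outside $\overline{K'}$, and hence on all of $R\setminus K$. By the Plemelj formula it jumps by $\pm\Phi$ across $\mathfrak c$.

Lift $\Xi$ to $\Sigma$. The $\G_\Sigma$-translates of the axis form a locally finite family of geodesics, which cut $\Sigma$ into convex regions. Let $\Delta_0$ be a region over $R\setminus K$. In any region $\Delta$, the form $\Xi$ equals $\sum\pm\g^*\Phi$, with one term for each translate separating $\Delta$ from $\Delta_0$.

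There is a second region $\Delta_1$ over $R\setminus K$. Otherwise $\Delta_0$ would be $\G_\Sigma$-invariant, and its closure would contain the endpoints of all the translates. The half-plane on the other side of the axis would then be a region. It has points arbitrarily far from all the translates, so it does not lie over $K$, a contradiction. From $\Xi=0$ on $\Delta_1$ we obtain
\begin{equation}\label{relation}
\sum_{\g\in\mathcal S}\pm\g^*\Phi=0 ,
\end{equation}
where $\mathcal S\subset\G_0\sm\G_\Sigma$ is finite, non-empty, and depends only on $\G$ and $\g_0$.

\smallskip\noindent{\it Linear independence.}
In the trivialization $y=1$,
$$\g^*\Phi=(a_\g\zeta+b_\g)^{N-1-is}(c_\g\zeta+d_\g)^{N-1+is}\,d\zeta\otimes e_\g ,$$
where $e_\g\ne0$ is a constant covector. The two linear factors vanish at the endpoints of the corresponding translate of the axis. By discreteness, distinct translates have no common endpoint.

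If $N-is\notin\Z$, each term of (\ref{relation}) is branched at a point where all the others are holomorphic. This is impossible. So $s=0$ and $N\in\Z$. Evaluate (\ref{relation}) on a vector killed by none of the $e_\g$. We find that the powers $P_\g^{N-1}$, $\g\in\mathcal S$, are linearly dependent, where the polynomials $P_\g=(a_\g\zeta+b_\g)(c_\g\zeta+d_\g)$ are pairwise non-proportional.

The Wronskian of these powers, divided by their product, is a polynomial in $N$. Its leading coefficient is the Vandermonde determinant of the distinct functions $P_\g'/P_\g$, which is non-zero. Hence $N\le N_0(\G,\g_0)$.

Finally, suppose that the geodesic is simple, so that the translates of the axis are disjoint. In a region $\Delta$ adjacent to $\Delta_0$ we have $\Xi=\pm\g^*\Phi\ne0$. So $\Delta$ lies over $K$, and covers the interior of a compact hyperbolic surface with geodesic boundary. Its stabilizer is therefore not cyclic, and contains an element which moves the common side of $\Delta$ and $\Delta_0$. The invariance of $\Xi$ now makes $P_\g^{N-1}$ proportional to $P_{\g'}^{N-1}$ for a different translate. This is impossible, since $N>1$.
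\end{proof}

\section{A vanishing series}

\begin{Th}\label{Cex}
There are a torsion-free cocompact arithmetic lattice $\G\subset SU(2,1)$ and a primitive hyperbolic element $\g_0\in\G$ such that $\Theta_{\g_0,l,k}=0$ for all $k,l\ge1$ with $3k+l\in\{4,8,10,16,22\}$.
\end{Th}

\begin{proof}
Let $F=\mathbb Q(\cos\frac{2\pi}7)$ and $E=\mathbb Q(e^{2\pi i/7})$. Let $\mathcal O$ be a maximal order in the quaternion algebra over $F$ ramified exactly at two real places, and let $\mathcal O^1$ be its group of elements of reduced norm one. Then $\mathcal O^1/\{\pm1\}$ is the $(2,3,7)$ triangle group \cite{T}. In particular $\mathcal O^1$ has elements of orders $4$ and $7$, and $\mathcal O$ contains the ring of integers $O_E$.

Regard $\mathcal O$ as a right $O_E$-module. The reduced norm is a Hermitian form on it, of signature $(1,1)$ at one real place of $F$ and positive definite at the other two. Let $\G_1$ be the special unitary group of the lattice $O_E\oplus\mathcal O$ with the form $|u|^2+\operatorname{nrd}$. It is a cocompact arithmetic lattice in $SU(2,1)$. It contains $\mathcal O^1$, which acts by left multiplication on $\mathcal O$ and fixes $v=(1,0)$.

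\smallskip\noindent{\it The group.}
Since $83\equiv-1\pmod7$, the field $F$ has a prime $\mathfrak p$ with residue field $\mathbb F_{83}$. Let $\pi$ be the reduction of $\G_1$ modulo $\mathfrak p$. By strong approximation, $\pi(\mathcal O^1)\cong SL_2(\mathbb F_{83})$, which has order $168\cdot41\cdot83$. Let $P$ be its subgroup of upper triangular matrices whose diagonal entries are squares, so that $|P|=41\cdot83$. Put $\G=\pi^{-1}(P)$.

A torsion element of $\ker\pi$ has order a power of $83$. So an element of prime order in $\G$ would have order $41$ or $83$. Such an element cannot act faithfully on a $\Z$-lattice of rank $18$. Thus $\G$ is torsion-free.

\smallskip\noindent{\it The element.}
The normalizer $\bar G$ of a non-split torus in $SL_2(\mathbb F_{83})$ has order $168$. It is generated by two elements of order $4$. The orders of $\bar G$ and $P$ are coprime, so $SL_2(\mathbb F_{83})=\bar GP$. All elements of order $4$ in $SL_2(\mathbb F_{83})$ are conjugate. Hence the two generators lift to elements $a,b\in\mathcal O^1$ of order $4$, and $b\ne\pm a$.

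These act on $\Sigma=\mathbb P(v^\perp)\cap B$ as half-turns with distinct centres. So $\g_0=(a^{-1}b)^{84}\in\G$ is hyperbolic, and $G=\la a,b\ra$ preserves its axis. Putting $\G_2=\G\cap\mathcal O^1$, we have
\begin{equation}\label{fact}
\mathcal O^1=G\,\G_2 .
\end{equation}

\smallskip\noindent{\it Vanishing.}
Each of $a,b$ interchanges the lines of $X$ and $Y$, and has determinant one on their span. So each sends $xy$ to $-xy$. Let $N=3k+l$ be even, so that $(xy)^{-N}$ is $G$-invariant. By (\ref{fact}),
$$\sum_{\g\in\la\g_0\ra\sm\G_2}q\circ\g=[G\cap\G_2:\la\g_0\ra]\;u^{2l}\sum_{\g\in G\sm\mathcal O^1}(xy)^{-N}\circ\g .$$
The last sum is a holomorphic form of weight $2N$ for the $(2,3,7)$ group. By the Riemann--Roch theorem, the space of such forms has dimension
$$\max\big(0,\;1-2N+\lfloor N/2\rfloor+\lfloor2N/3\rfloor+\lfloor6N/7\rfloor\big).$$
This is $0$ for $N=4,8,10,16,22$. Summing over $\G_2\sm\G$ gives $\Theta_{\g_0,l,k}=0$.

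It remains to replace $\g_0$ by its primitive root $\g_1\in\G$. We have $\g_1v=\varsigma v$ for a root of unity $\varsigma\in E$. Since $P$ fixes $v$, we have $\varsigma\equiv1\pmod{\mathfrak p}$, and hence $\varsigma=1$. So $\g_1$ has determinant one on the span of $X,Y$. It is therefore hyperbolic and fixes $q$. The series of $\g_0$ is a positive multiple of the series of $\g_1$, which thus vanishes too.
\end{proof}

\appendix
\section{Appendix: convergence}

\begin{lem}\label{conv}
For $p\in B$ and $\Lambda\ge1$, the number of cosets $\G_0\g$ with $|xy|(\g p)\le\Lambda$ is $O(\Lambda^n)$, uniformly in $p$. For $w>2n$ the function $q$ is integrable on $\G_0\sm B$, and (\ref{series}) converges absolutely and uniformly on compact sets to a bounded, integrable form.
\end{lem}

\begin{proof}
On $\mathcal F$ we have $\cosh d(p,o)=\frac12|x+y|\le e^\ell|xy|^{1/2}$. Choose the representative $\g$ with $\g p\in\mathcal F$. Then $\g^{-1}o$ lies in the ball of radius $\frac12\log\Lambda+O(1)$ around $p$. The orbit of $o$ is uniformly separated and the stabilizer of $o$ is finite, so comparing volumes gives the count. The same inequality shows that $\{p\in\mathcal F:|xy|\le\Lambda\}$ has volume $O(\Lambda^n)$.

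Since $|u|^2\le|xy|$, we have $|q|\le e^{\pi|s|/2}|xy|^{-w/2}$. Moreover $|xy|$ changes by a bounded factor when the point moves a bounded distance. The remaining assertions follow by summing over dyadic values of $\Lambda$.
\end{proof}

\end{document}
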